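\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{{\rm d}}
\newcommand{\Fi}{\mathbf{1}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Large-amplitude Boltzmann solutions: a short proof]
{A short proof of global existence for the Boltzmann equation with
large-amplitude data in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

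\begin{abstract}
Duan and Wang proved that the Boltzmann equation for cutoff hard potentials, in a
smooth bounded domain with an isothermal diffusely reflecting wall, has a global
solution relaxing exponentially to equilibrium whenever the initial perturbation
has weighted $L^\infty$ norm at most $M_0$ and is small enough in $L^2$. We give a
short proof of this theorem, which also lowers the prefactor in the decay estimate
from $CM_0^5\exp(CM_0^5)$ to $CM_0^2$. As in the original proof, Guo's
small-amplitude theorem is used for large times. The large-amplitude part has three
ingredients: (i) a contraction for the flux at the wall; (ii) a truncation which
makes the equation globally Lipschitz; (iii) a comparison of the collision terms
with those of the damped free flow.
\end{abstract}

\subjclass[2020]{Primary 35Q20, 76P05; Secondary 35A01, 35B45}
\keywords{Boltzmann equation; large-amplitude data; diffuse reflection;
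exponential decay}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the theorem of Duan and Wang \cite{DW} on the stability
of the global Maxwellian, in a vessel with a diffusely reflecting wall, under
perturbations that are small on average but arbitrarily large pointwise. Vacuum is
allowed initially, and the vessel need not be convex. We shall reprove the whole
theorem, including uniqueness and continuity, by an elementary argument.

\subsection{Boltzmann equation}
The density $F(t,x,v)\ge0$ of a dilute gas in a domain $\Omega\subset\R^3$ evolves
by
\begin{equation}\label{BE}
\pa_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
where
\begin{gather*}
Q(F,F)(v)=\iint_{\R^3\times\Sp}B(v-u,\omega)\,[F(u')F(v')-F(u)F(v)]\,\dd\omega\dd u,\\
v'=v-[(v-u)\cdot\omega]\omega,\qquad u'=u+[(v-u)\cdot\omega]\omega .
\end{gather*}
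The contribution of $F(u')F(v')$ is the gain term $Q_+(F,F)$. With
$\cos\theta=(v-u)\cdot\omega/|v-u|$, we assume
\begin{equation*}
B(v-u,\omega)=|v-u|^\kappa b(\cos\theta),\qquad 0\le\kappa\le1,\qquad
0\le b(\cos\theta)\le C|\cos\theta|,
\end{equation*}
where $b$ does not vanish almost everywhere. Let
$\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\jv=(1+|v|^2)^{1/2}$. Then
\begin{equation*}
\nu(v):=\iint B(v-u,\omega)\mu(u)\,\dd\omega\dd u\sim\jv^\kappa,\qquad
\nu_0:=\inf\nu>0 .
\end{equation*}

\subsection{Boundary condition}
Let $\Omega=\{\xi<0\}$ be bounded and connected, with $\xi$ smooth and
$\nabla\xi\ne0$ on $\pa\Omega$, and let $n(x)$ be the outer unit normal. We call
$\Omega$ strictly convex if $\nabla^2\xi$ is positive definite on
$\overline\Omega$. The parts of $\pa\Omega\times\R^3$ on which $n(x)\cdot v$ is
positive, negative and zero are denoted by $\gamma_+$, $\gamma_-$ and $\gamma_0$,
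and we put $\CD=(\overline\Omega\times\R^3)\setminus\gamma_0$. Diffuse reflection
means that
\begin{equation}\label{BC}
F(t,x,v)=c_\mu\mu(v)\int_{n(x)\cdot u>0}F(t,x,u)\{n(x)\cdot u\}\,\dd u
\quad\text{for }(x,v)\in\gamma_- .
\end{equation}
Here $c_\mu=\sqrt{2\pi}$, so that $\dd\sigma=c_\mu\mu(v)\{n(x)\cdot v\}\,\dd v$ is
a probability measure on $\{n(x)\cdot v>0\}$.

\subsection{$L^\infty$ solution of small amplitude}
Fix a weight
\begin{equation}\label{weight}
w(v)=(1+\rho^2|v|^2)^\beta e^{\varpi|v|^2},\qquad
\rho\ge1,\quad\beta>2,\quad0\le\varpi<\tfrac14 .
\end{equation}
We write $F=\mu+\sqrt\mu f$ and consider data with
\begin{equation}\label{data}
F_0=\mu+\sqrt\mu f_0\ge0,\qquad
\int_{\Omega\times\R^3}\sqrt\mu f_0\,\dd x\dd v=0 .
\end{equation}
Statements on continuity are made under the additional hypothesis
\begin{equation}\label{cont}
\text{$\Omega$ is strictly convex, and $F_0$ is continuous on $\CD$ and satisfies
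\eqref{BC}.}
\end{equation}
A \emph{solution} is a mild solution (see Section \ref{sec.mild}) for which $wf$ is
bounded on bounded time intervals. We use the following known result.

\begin{proposition}[Guo]\label{prop.guo}
There are $\delta>0$, $\vartheta>0$ and $C_0\ge1$ with the following property. If
\eqref{data} holds and $\|wf_0\|_{L^\infty}\le\delta$, then \eqref{BE}, \eqref{BC}
has a global solution $F=\mu+\sqrt\mu f\ge0$ with
\begin{equation*}
\|wf(t)\|_{L^\infty}\le C_0e^{-\vartheta t}\|wf_0\|_{L^\infty},\qquad t\ge0 .
\end{equation*}
Under \eqref{cont}, this solution is continuous on $[0,\infty)\times\CD$.
\end{proposition}

See \cite[Theorem 4]{Guo}, and \cite{EGKM} (with constant wall temperature) for the
Gaussian factor in the weight. The size of $\rho$ is immaterial, since different
values give equivalent weights. This proposition is also the starting point of
\cite{DW}, whose main theorem is stated in terms of $\delta$ and $\vartheta$. Apart
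from textbook facts, it is the only result we use without proof.

\subsection{Main results}

\begin{theorem}\label{thm}
There is a constant $C_*$ such that for every $M_0\ge1$ one can find
$\epsilon_0=\epsilon_0(\delta,M_0)>0$ with the following property. If \eqref{data}
holds and
\begin{equation*}
\|wf_0\|_{L^\infty}\le M_0,\qquad\|f_0\|_{L^2}\le\epsilon_0,
\end{equation*}
then \eqref{BE}, \eqref{BC} has a unique global solution $F=\mu+\sqrt\mu f$. It is
nonnegative, and
\begin{equation}\label{decay}
\|wf(t)\|_{L^\infty}\le C_*M_0^2\,e^{-\vartheta_*t}\quad\text{for all }t\ge0,
\qquad\vartheta_*:=\min\{\vartheta,\nu_0/2\}.
\end{equation}
Under \eqref{cont}, $F$ is continuous on $[0,\infty)\times\CD$.
\end{theorem}

This contains \cite[Theorem 1.2]{DW}. That theorem is the same statement for $\rho$
large, $\beta\ge5/2$ and $\varpi\le1/64$, with the right side of \eqref{decay}
replaced by
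\[
\widetilde C_0M_0^5\exp\Big\{\frac2{\nu_0}\widetilde C_0M_0^5\Big\}
e^{-\min\{\vartheta,\nu_0/16\}t}.
\]
We make no attempt to optimize $\epsilon_0$, and we do not claim that the power
$M_0^2$ is optimal.

\subsection{Known results on global well-posedness}
For general data, renormalized solutions were constructed by DiPerna and Lions
\cite{DL}, and in bounded domains by Hamdache \cite{Ha}. Near a Maxwellian, the
global theory begins with Ukai \cite{Uk}. Guo \cite{Guo} developed it in general
bounded domains by an $L^2$--$L^\infty$ method, in which diffuse reflection is
treated through back-time cycles with many bounces.

Perturbations of large amplitude were treated by Duan, Huang, Wang and Yang
\cite{DHWY} in the whole space and the torus, and then by Duan and Wang \cite{DW}
in the present setting. The proof in \cite{DW} combines a local existence theorem,
estimates along back-time cycles, a lower bound on the collision frequency after a
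time of order $\ln M_0$, an iteration of the mild formula inside the quadratic term,
and a Gronwall argument in $L^\infty$.

The nonlinear iteration was carried over to soft potentials and non-isothermal walls
by Duan, Huang, Wang and Zhang \cite{DHWZ}, and to specular reflection by Duan, Ko
and Lee \cite{DKL}. The bounds in these two papers grow like $\exp(CM_0)$ and
$\exp(CM_0^2)$, respectively. Further extensions concern external potentials
\cite{KL} and mixtures \cite{KLS}. On the torus, a conditional theory without any
smallness assumption has recently been given in \cite{HJKLP}. We are not aware of an
earlier proof along the lines below.

\subsection{Strategy of the proof}
We describe the steps together with their sources.

\medskip
\noindent(a) {\it General strategy.} We follow \cite{DW} in solving the equation
until the amplitude is below $\delta$ and then applying Proposition \ref{prop.guo}.
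We also take from \cite{DW} the absorption of the loss term into the collision
frequency, which gives
\[
\pa_tf+v\cdot\nabla_xf+R(f)f=S(f),
\]
the use of an $L^2$ bound that grows in time, and the bound \eqref{newton} for the
gain term. The idea of passing from $L^2$ to $L^\infty$ through velocity averages
comes from \cite{DHWY,DW}. All the estimates we need are proved here.

\medskip
\noindent(b) {\it The flux at the wall.} For the linear transport problem, the
outgoing flux solves a closed integral equation. Since every flight takes a positive
time, this equation is a contraction in the supremum norm with weight
$e^{-\lambda t}$, for any $\lambda>0$. This one fact gives existence, positivity,
decay and continuity, and it replaces the back-time cycles. Such renewal equations
are classical for collisionless gases, see for instance \cite{AG,LM}. The lower
bound on the flight time appears in \cite{Guo}.

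\medskip
\noindent(c) {\it Truncation.} Inside $R$ and $S$ we cut $f$ off below $-\sqrt\mu$
and above $M/w$. Cutting off the nonlinearity is an old device, cf.\ \cite{Ar}. A
single fixed point argument then solves the equation on any interval $[0,T]$, so
neither a local theory nor a continuation argument is needed.

\medskip
\noindent(d) {\it Comparison with the damped free flow.} Let $\ell$ solve
$\pa_t\ell+v\cdot\nabla_x\ell+\nu\ell=0$ with datum $f_0$ and diffuse reflection.
As $\|f_0\|_{L^2}\to0$, the difference $f-\ell$ tends to zero in
$L^\infty_{t,x}L^2_v$. This follows from the change of variables $v\mapsto x-sv$ of
\cite{Vi,Guo}, used as a dispersion estimate in the manner of \cite{CP}. A similar
splitting is used in \cite{BD,DLY} to study singularities.

The main point is that $R/\nu$ and $wS$ are uniformly continuous from $L^2_v$ to
$L^\infty_v$ on the set $\{|wg|\le M\}$. Hence $R(f)$ and $S(f)$ may be replaced by
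$R(\ell)$ and $S(\ell)$, which do not involve the truncation level $M$. The source
$S(\ell)$ has size $M_0^2$ and decays. Moreover, $F_0\ge0$ gives
$R(\ell)\ge(1-e^{-\nu_0t})\nu$, so damping sets in after a time independent of
$M_0$. One linear estimate now gives the decay of $f$ and shows that the truncation
is never active.

\subsection{Arrangement of the paper}
Section \ref{sec2} contains the collision estimates and Section \ref{sec3} the
linear theory. The truncated equation is solved in Section \ref{sec4}, and its
solution is estimated in Section \ref{sec5}. Theorem \ref{thm} is proved in Section
\ref{sec6}.

\subsection{Notations}
Constants may always depend on $\Omega$, $B$ and $w$. Any further dependence is
shown by subscripts. The norm of $L^p(\R^3_v)$ is written $|\cdot|_p$, while
$\|\cdot\|_{L^2}$ and $\|\cdot\|_{L^\infty}$ are norms in $(x,v)$. For given $T>0$,
$\CX$ is the Banach space of bounded Borel functions on
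$[0,T]\times\overline\Omega\times\R^3$. In Sections \ref{sec3}--\ref{sec5},
$\|\cdot\|_{L^\infty}$ is the supremum over all of $\overline\Omega\times\R^3$.

\section{Preliminaries}\label{sec2}

\subsection{Reformulation}
For a function $g(v)$, put $G=\mu+\sqrt\mu g$ and
\begin{equation}\label{RS}
R(g)=\iint B(v-u,\omega)G(u)\,\dd\omega\dd u,\qquad
S(g)=\frac{Q_+(G,G)}{\sqrt\mu}-\sqrt\mu\,R(g).
\end{equation}
Since $\mu(u')\mu(v')=\mu(u)\mu(v)$, we have
\begin{multline}\label{Sexp}
S(g)=\iint B\sqrt{\mu(u)}\Big[\sqrt{\mu(u')}g(v')+g(u')\sqrt{\mu(v')}
+g(u')g(v')\Big]\dd\omega\dd u\\
-\sqrt\mu\,[R(g)-\nu].
\end{multline}
In particular $R(0)=\nu$ and $S(0)=0$. Define the outgoing flux
\[
Pf(t,x)=c_\mu\int_{n(x)\cdot v>0}f(t,x,v)\sqrt{\mu(v)}\{n(x)\cdot v\}\,\dd v,
\qquad x\in\pa\Omega .
\]
It satisfies $P\sqrt\mu=1$ and $|Pf(t,x)|\le C|f(t,x)|_p$ for $p=2,\infty$. The
problem \eqref{BE}, \eqref{BC} becomes
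\begin{equation}\label{feq}
\pa_tf+v\cdot\nabla_xf+R(f)f=S(f),\qquad
f|_{\gamma_-}=\sqrt\mu\,Pf,\qquad f|_{t=0}=f_0 .
\end{equation}

\subsection{Estimates on the collision terms}

\begin{lemma}\label{lem.coll}
Let $|wg_1|_\infty,|wg_2|_\infty\le M$ with $M\ge1$, and put $h=g_1-g_2$. For
$p\in\{2,\infty\}$ and every $\ve>0$,
\begin{align}
|R(g_1)-R(g_2)|&\le C\nu\,|h|_p,\label{cR}\\
|S(g_1)-S(g_2)|_p&\le CM|h|_p,\label{cSp}\\
|wS(g_1)-wS(g_2)|_\infty&\le CM|wh|_\infty,\label{cSw}\\
|wS(g_1)-wS(g_2)|_\infty&\le\ve+C_{\ve,M}|h|_2.\label{cSe}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{cR} follows from $|v-u|^\kappa\le C\nu(v)\langle u\rangle$.

Let $B_0=|v-u|^\kappa|\cos\theta|$, so that $B\le CB_0$. For fixed $u$ and $v$, the
map $\omega\mapsto v'$ takes $|\cos\theta|\,\dd\omega$ to a uniform measure on the
sphere with diameter $[u,v]$, and $u'$ is the antipode of $v'$. Hence $u'$ and $v'$
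may be interchanged in any integral against $B_0\,\dd\omega$. As $\sqrt\mu\le C/w$,
\eqref{Sexp} gives
\[
|S(g_1)-S(g_2)|\le CM\,\CK|h|+\sqrt\mu\,|R(g_1)-R(g_2)|,
\]
where
\[
\CK g(v):=\iint B_0\,\frac{g(v')}{w(u)w(u')}\,\dd\omega\dd u .
\]
By \eqref{cR} and the Gaussian decay of $w\nu\sqrt\mu$, the term containing $R$
obeys \eqref{cSp}--\eqref{cSe}. It remains to estimate $\CK$.

We use Carleman's variables $y=v'-v\in\R^3$ and $\zeta=u'-v\in y^\perp$. In these
variables $u=v+y+\zeta$, $B_0=|y||y+\zeta|^{\kappa-1}$ and
$\dd\omega\dd u=2|y|^{-2}\dd\zeta\dd y$. Thus, for $g\ge0$,
\begin{equation}\label{newton}
\begin{split}
\iint B_0\frac{g(v')}{w(u)}\,\dd\omega\dd u
&=2\int_{\R^3}\frac{g(v+y)}{|y|}
\int_{y^\perp}\frac{|y+\zeta|^{\kappa-1}}{w(v+y+\zeta)}\,\dd\zeta\dd y\\
&\le C\int_{\R^3}\frac{g(v+y)}{|y|}\,\dd y .
\end{split}
\end{equation}
Indeed, the inner integrand is at most $|\zeta|^{-1}$ for $|\zeta|\le1$ and at most
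$1/w$ elsewhere, and the integrals of $1/w$ over planes are uniformly bounded.

Let $m(v)=\jv^{-2\beta}$, so that $1/w\le m$. For $g=m$ the last integral in
\eqref{newton} is at most $C/\jv$, as one sees by splitting it at $|y|=\jv/2$. Since
$|v|^2\le|u'|^2+|v'|^2$, we also have
\[
w(v)\le Ce^{\varpi|u'|^2+\varpi|v'|^2}
\big(\langle u'\rangle^{2\beta}+\langle v'\rangle^{2\beta}\big)
\le Cw(u')w(v')\,[m(v')+m(u')].
\]
Interchanging $u'$ and $v'$ where necessary, we conclude that
\begin{equation}\label{K}
\CK1\le C,\qquad w\,\CK(1/w)\le C/\jv .
\end{equation}
This gives \eqref{cSw}, and \eqref{cSp} for $p=\infty$. The Cauchy--Schwarz
inequality and the change of variables $(v,u)\mapsto(v',u')$, which preserves
$B_0\,\dd u\dd v$, give
\[
\int\psi\,\CK g\,\dd v\le\Big(\int\psi^2\,\CK1\,\dd v\Big)^{1/2}
\Big(\int g^2\,\CK1\,\dd v\Big)^{1/2}\le C|\psi|_2|g|_2 .
\]
This proves \eqref{cSp} for $p=2$.

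Finally, let $N,L\ge1$. If $|v|>N$, then $w\CK|h|\le CM/N$ by \eqref{K}. If
$|v|\le N$, we split the last integral in \eqref{newton} at $|y|=L$ and use
$|h|_1\le CM$ to get
\[
w\CK|h|\le C_N\big(L^{1/2}|h|_2+M/L\big).
\]
Choosing first $N$ and then $L$ large, depending on $\ve$ and $M$, we obtain
\eqref{cSe}.
\end{proof}

\subsection{Characteristics and mild solutions}\label{sec.mild}
For $(x,v)\in\overline\Omega\times\R^3$, let
\[
\tb=\tb(x,v)=\inf\{s>0:x-sv\notin\Omega\}\in[0,\infty],
\]
and let $\xb=x-\tb v\in\pa\Omega$ when $\tb<\infty$. Note that $\tb=0$ on
$\gamma_-$. Since $\pa\Omega$ is smooth and compact, there is $a>0$ such that, for
every $x\in\pa\Omega$, the open ball with center $x-an(x)$ and radius $a$ lies in
$\Omega$. Computing the chords of this ball, we find
\begin{equation}\label{flight}
\tb(x,v)\ge2a\,\frac{n(x)\cdot v}{|v|^2}\qquad\text{on }\gamma_+ .
\end{equation}

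All the problems below have the form
\begin{equation}\label{lin}
\pa_tf+v\cdot\nabla_xf+rf=q,\qquad
f|_{\gamma_-}=\sqrt\mu\,Pf,\qquad f|_{t=0}=f_0 .
\end{equation}
As usual, $f$ is a \emph{mild solution} if it is absolutely continuous and satisfies
the equation along almost every characteristic segment, and its limits at the ends
of these segments satisfy the initial and boundary conditions almost everywhere.

\section{Linear problem}\label{sec3}

In this section $T>0$ is arbitrary, $f_0$ is a bounded Borel function, and
\[
r\ge0,\qquad r/\nu\in\CX,\qquad q\in\CX .
\]
No constant depends on $r$.

\subsection{Mild form and existence}
For given $(t,x,v)$, put
$E(s)=\exp\{-\int_0^sr(t-\tau,x-\tau v,v)\,\dd\tau\}\le1$. The solution with zero
incoming data is
\[
\fin(t,x,v)=\Fi_{\{t\le\tb\}}E(t)f_0(x-tv,v)
+\int_0^{\min\{t,\tb\}}E(s)q(t-s,x-sv,v)\,\dd s,
\]
and the integrated form of \eqref{lin} is
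\begin{equation}\label{mild}
f(t,x,v)=\fin(t,x,v)+\Fi_{\{t>\tb\}}E(\tb)\sqrt{\mu(v)}\,z(t-\tb,\xb)
\end{equation}
with $z=Pf$. We say that $f$ solves \eqref{lin} \emph{in $\CX$} if $f\in\CX$ and this
holds at every point. This just says that $f$ solves the differential equation along
every characteristic, with the prescribed starting value. In particular $f$ is a
mild solution, and terms may be moved between $rf$ and $q$.

\begin{lemma}\label{lem.ex}
Problem \eqref{lin} has a unique solution in $\CX$. It is nonnegative if $f_0$ and
$q$ are. For every $\lambda>0$,
\begin{equation}\label{flux}
|Pf(t,x)|\le C_\lambda\sup_{0\le s\le t,\ y\in\pa\Omega}
e^{\lambda(t-s)}|P\fin(s,y)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be a bounded Borel function on $[0,T]\times\pa\Omega$, and let $f_z$ be the
right side of \eqref{mild}. The condition $z=Pf_z$ reads
\[
z=P\fin+\CA z,\qquad
\CA z(t,x):=\int_{n(x)\cdot v>0}\Fi_{\{t>\tb\}}E(\tb)\,z(t-\tb,\xb)\,\dd\sigma .
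\]
Fix $t\le T$, and give the functions on $[0,t]\times\pa\Omega$ the norm
$\sup e^{-\lambda s}|z(s,y)|$. By \eqref{flight}, the norm of $\CA$ is at most
\[
k_\lambda:=\int_{n\cdot v>0}e^{-2a\lambda\,n\cdot v/|v|^2}\,\dd\sigma<1 ,
\]
and $k_\lambda$ does not depend on the unit vector $n$, by rotation invariance. Hence
$z=\sum_{j\ge0}\CA^jP\fin$ is the only solution, and \eqref{flux} holds with
$C_\lambda=(1-k_\lambda)^{-1}$. If $f_0,q\ge0$, every term of the series is
nonnegative.
\end{proof}

\subsection{Time-decay and dispersion}

\begin{lemma}\label{lem.est}
Let $f$ solve \eqref{lin} in $\CX$.
\begin{itemize}
\item[(i)] For $W=1$ or $W=w$, and every $\lambda>0$,
\[
\|Wf(t)\|_{L^\infty}\le C_\lambda e^{\lambda t}\Big(\|Wf_0\|_{L^\infty}
+\int_0^te^{-\lambda s}\|Wq(s)\|_{L^\infty}\,\dd s\Big).
\]
\item[(ii)] If $r\ge\nu_0(1-2e^{-\nu_0t})$, then, with $C_1\ge1$ independent of $T$,
\[
\|wf(t)\|_{L^\infty}\le C_1e^{-\frac34\nu_0t}\Big(\|wf_0\|_{L^\infty}
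+\int_0^te^{\frac34\nu_0s}\|wq(s)\|_{L^\infty}\,\dd s\Big).
\]
\item[(iii)] If $f_0=0$ and $\jv|q(t,x,v)|\le\phi(t,x)$, then
\[
\sup_{t\le T,\ x\in\overline\Omega}|f(t,x)|_2\le
C_T\sup_{t\le T}\|\phi(t)\|_{L^4(\Omega)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $A(t)$ be the expression in parentheses. For $s\le t$ we have
$\|W\fin(s)\|_{L^\infty}\le e^{\lambda s}A(t)$. By \eqref{flux}, it follows that
$|Pf(s,y)|\le C_\lambda e^{\lambda s}A(t)$. Insert both bounds into \eqref{mild} and
use $W\sqrt\mu\le C$.

(ii) Let $\alpha(t)=\int_0^t\nu_0(1-2e^{-\nu_0s})\,\dd s$, so that
$\nu_0t-2\le\alpha(t)\le\nu_0t$. The function $e^\alpha f$ solves \eqref{lin} with
coefficient $r-\alpha'\ge0$ and source $e^\alpha q$. Apply (i) to it with
$\lambda=\nu_0/4$.

(iii) Set $\phi=0$ outside $\Omega$. For every $x\in\overline\Omega$, the
inequalities of Minkowski and H\"older and the substitution $y=x-sv$ give
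\begin{align*}
|\fin(t,x)|_2&\le\int_0^t\big|\jv^{-1}\big|_4
\Big(\int_{\R^3}\phi(t-s,x-sv)^4\,\dd v\Big)^{1/4}\dd s\\
&\le C\int_0^ts^{-3/4}\|\phi(t-s)\|_{L^4(\Omega)}\,\dd s .
\end{align*}
So $\fin$ obeys the required bound. Since $|P\fin|\le C|\fin|_2$, \eqref{flux} gives
the same bound for $|Pf|$, and the claim follows from \eqref{mild}.
\end{proof}

\subsection{Energy and mass}

\begin{lemma}\label{lem.green}
Let $f$ be any mild solution of \eqref{lin} with $wf$ bounded, and let
$q\in L^\infty(0,T;L^2_{x,v})$. Then
\begin{gather}
\|f(t)\|_{L^2}^2\le\|f_0\|_{L^2}^2
+2\int_0^t\|f(s)\|_{L^2}\|q(s)\|_{L^2}\,\dd s,\label{energy}\\
\int_{\Omega\times\R^3}\sqrt\mu\,[f(t)-f_0]\,\dd x\dd v
=\int_0^t\!\int_{\Omega\times\R^3}\sqrt\mu\,(q-rf)\,\dd x\dd v\dd s.\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
For $h=f^2$ and for $h=\sqrt\mu f$, integration along characteristics gives Green's
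formula (cf.\ \cite[Chapter 9]{CIP})
\[
\int_{\Omega\times\R^3}[h(t)-h(0)]
+\int_0^t\!\int_{\pa\Omega\times\R^3}h\,\{n\cdot v\}
=\int_0^t\!\int_{\Omega\times\R^3}(\pa_t+v\cdot\nabla_x)h .
\]
All integrals converge absolutely, because $|f|\le C/w$. For $h=\sqrt\mu f$ the
boundary term vanishes by the boundary condition. For $h=f^2$ it is nonnegative,
since by the Cauchy--Schwarz inequality
\[
\int_{n\cdot v<0}f^2|n\cdot v|\,\dd v=c_\mu^{-1}(Pf)^2
\le\int_{n\cdot v>0}f^2\{n\cdot v\}\,\dd v .
\]
As $r\ge0$, both claims follow.
\end{proof}

\subsection{Continuity}

\begin{lemma}\label{lem.cont}
Let $\Omega$ be strictly convex, let $f_0$ be continuous on $\CD$ with
$f_0|_{\gamma_-}=\sqrt\mu\,Pf_0$, and let $r$ and $q$ be continuous on
$[0,T]\times\Omega\times\R^3$. Then the solution of \eqref{lin} in $\CX$ is
continuous on $[0,T]\times\CD$.
\end{lemma}

\begin{proof}
Let $(x,v)\in\CD$ with $v\ne0$. By convexity, the line $s\mapsto x-sv$ crosses
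$\pa\Omega$ exactly twice, transversally, and the second crossing is at $s=\tb$.
Hence $(\xb,v)\in\gamma_-$, and $\tb$ is continuous at $(x,v)$ by the implicit
function theorem. Also, $\tb\to\infty$ at the points $(x,0)$ with $x\in\Omega$. Thus
$\tb:\CD\to[0,\infty]$ is continuous.

Let $Z$ be the set of continuous functions $z$ on $[0,T]\times\pa\Omega$ with
$z(0,\cdot)=Pf_0$. It is closed under uniform convergence, and it contains the
time-independent function $Pf_0$. For $z\in Z$, the starting value
\[
\Fi_{\{t\le\tb\}}f_0(x-tv,v)+\Fi_{\{t>\tb\}}\sqrt{\mu(v)}\,z(t-\tb,\xb)
\]
is continuous on $[0,T]\times\CD$, because its two branches agree at $t=\tb$. The
integrals of $r$ and $q$ in \eqref{mild} are continuous by dominated convergence,
since $x-sv\in\Omega$ for $0<s<\tb$. Hence $f_z$ is continuous on $[0,T]\times\CD$.
As $f_z(0)=f_0$, dominated convergence also gives $Pf_z\in Z$. So the contraction
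$z\mapsto Pf_z$ of Lemma \ref{lem.ex} preserves $Z$, and its fixed point lies
in $Z$.
\end{proof}

\section{Existence for the truncated equation}\label{sec4}

For $M\ge1$, define
\[
\Pi g=\max\big\{-\sqrt\mu,\ \min\{g,M/w\}\big\}.
\]
We always take $M\ge|w\sqrt\mu|_\infty$. Then
\begin{equation*}
\mu+\sqrt\mu\,\Pi g\ge0,\qquad|\Pi g|\le\min\{|g|,M/w\},\qquad
|\Pi g_1-\Pi g_2|\le|g_1-g_2| .
\end{equation*}
The truncated problem is
\begin{equation}\label{trunc}
\pa_tf+v\cdot\nabla_xf+R(\Pi f)f=S(\Pi f),\qquad
f|_{\gamma_-}=\sqrt\mu\,Pf,\qquad f|_{t=0}=f_0 .
\end{equation}

\begin{proposition}\label{prop.trunc}
Let $T>0$, and let $f_0$ be a Borel function with $f_0\ge-\sqrt\mu$ and
$|wf_0|\le M$. Then \eqref{trunc} has a solution $f$ in $\CX$, and
\begin{equation}\label{crude}
f\ge-\sqrt\mu,\qquad|wf|\le C_{M,T}.
\end{equation}
Under \eqref{cont}, $f$ is continuous on $[0,T]\times\CD$.
\end{proposition}

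\begin{proof}
Let $g\in\CX$. By \eqref{cR} and \eqref{cSw}, we have $0\le R(\Pi g)\le CM\nu$ and
$|wS(\Pi g)|\le CM^2$. Let $\Phi(g)$ be the solution in $\CX$ of \eqref{lin} with
$r=R(\Pi g)$ and $q=S(\Pi g)$. By Lemma \ref{lem.est}(i), $|w\Phi(g)|\le C_{M,T}$
for all $g$.

The difference $\Phi(g_1)-\Phi(g_2)$ solves \eqref{lin} with zero datum,
$r=R(\Pi g_1)$ and
\[
q=S(\Pi g_1)-S(\Pi g_2)-[R(\Pi g_1)-R(\Pi g_2)]\,\Phi(g_2).
\]
We estimate $q$ by \eqref{cR} and \eqref{cSp} with $p=\infty$, using $\nu\le Cw$.
Lemma \ref{lem.est}(i) with $W=1$ then gives
\[
\|\Phi(g_1)(t)-\Phi(g_2)(t)\|_{L^\infty}
\le\Lambda\int_0^t\|g_1(s)-g_2(s)\|_{L^\infty}\,\dd s
\]
for some $\Lambda=\Lambda(M,T)$. So $\Phi$ is a contraction of $\CX$ for the norm
$\sup_te^{-2\Lambda t}\|g(t)\|_{L^\infty}$, and its fixed point $f$ solves
\eqref{trunc}.

By \eqref{RS}, $f+\sqrt\mu$ solves \eqref{lin} with a nonnegative datum,
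$r=R(\Pi f)$ and $q=Q_+(G,G)/\sqrt\mu$, where $G=\mu+\sqrt\mu\,\Pi f\ge0$. Hence
$f+\sqrt\mu\ge0$ by Lemma \ref{lem.ex}.

Now assume \eqref{cont}, and let $g\in\CX$ be continuous on $[0,T]\times\CD$. Then
$R(\Pi g)$ and $S(\Pi g)$ are continuous on $[0,T]\times\Omega\times\R^3$: take
$u-v$ as the variable of integration in \eqref{RS} and \eqref{Sexp}, and use
dominated convergence. By Lemma \ref{lem.cont}, $\Phi$ preserves the closed subspace
of all such $g$. This subspace therefore contains $f$.
\end{proof}

\section{A priori estimates}\label{sec5}

Throughout this section $M_0\ge1$, $T>0$, and
\begin{equation}\label{standing}
f_0\ge-\sqrt\mu,\qquad|wf_0|\le M_0,\qquad
M\ge\max\{C_1M_0,\ |w\sqrt\mu|_\infty\}.
\end{equation}
We let $f$ be the solution of \eqref{trunc} given by Proposition \ref{prop.trunc}.
We write $o(1)$ for a quantity that depends only on $M$, $T$ and $\|f_0\|_{L^2}$, and
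tends to zero with $\|f_0\|_{L^2}$ when $M$ and $T$ are fixed.

\subsection{Estimate in $L^2_{x,v}$}
By \eqref{cSp}, $\|S(\Pi f)\|_{L^2}\le CM\|f\|_{L^2}$. Hence \eqref{energy} and
Gronwall's inequality give
\begin{equation}\label{L2}
\|f(t)\|_{L^2}\le e^{CMt}\|f_0\|_{L^2},\qquad0\le t\le T.
\end{equation}

\subsection{Estimate in $L^\infty_xL^2_v$}
Let $\ell$ be the solution in $\CX$ of \eqref{lin} with datum $f_0$, $r=\nu$ and
$q=0$. Then
\begin{equation}\label{ell}
|w\ell|\le C_1M_0e^{-\frac34\nu_0t},\qquad\ell\ge-e^{-\nu_0t}\sqrt\mu .
\end{equation}
The first bound is Lemma \ref{lem.est}(ii). The second follows from Lemma
\ref{lem.ex}, because $\ell+e^{-\nu_0t}\sqrt\mu$ solves \eqref{lin} with $r=\nu$,
datum $f_0+\sqrt\mu\ge0$ and source $(\nu-\nu_0)e^{-\nu_0t}\sqrt\mu\ge0$. In
particular, $\Pi\ell=\ell$.

\begin{lemma}\label{lem.av}
We have $|f(t,x)-\ell(t,x)|_2\le o(1)$ for all $t\in[0,T]$ and
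$x\in\overline\Omega$.
\end{lemma}

\begin{proof}
The function $f-\ell$ solves \eqref{lin} with zero datum, $r=\nu$ and
\[
q=S(\Pi f)-[R(\Pi f)-\nu]f .
\]
Apply \eqref{cSe} and \eqref{cR} with $g_1=\Pi f$ and $g_2=0$. Since $\jv\le w$ and
$\jv\nu\le Cw$, we obtain from \eqref{crude} that, for any $\ve>0$,
\[
\jv|q(t,x,v)|\le\ve+C_{\ve,M,T}|f(t,x)|_2 .
\]
By \eqref{crude} we have $|f(t,x)|_2\le C_{M,T}$, so \eqref{L2} gives
$\int_\Omega|f(t,x)|_2^4\,\dd x\le C_{M,T}\|f_0\|_{L^2}^2$. Lemma
\ref{lem.est}(iii) now yields
\[
|f(t,x)-\ell(t,x)|_2\le C_T\,\ve+C_{\ve,M,T}\|f_0\|_{L^2}^{1/2}.
\]
Since $\ve$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Estimate in $L^\infty_{x,v}$}

\begin{lemma}\label{lem.sup}
There are a constant $C_2$, independent of $M_0$, $M$ and $T$, and a number
$\epsilon(M,T)>0$ such that $\|f_0\|_{L^2}\le\epsilon(M,T)$ implies
\begin{equation}\label{sup}
\|wf(t)\|_{L^\infty}\le C_2M_0^2e^{-\nu_0t/2},\qquad0\le t\le T.
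\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{ell}, and apply \eqref{cSw} to the pair $\ell,0$ with $C_1M_0$ in place
of $M$. This gives
\[
R(\ell)\ge(1-e^{-\nu_0t})\nu,\qquad|wS(\ell)|\le CM_0^2e^{-\frac34\nu_0t}.
\]
Since $|\Pi f-\ell|=|\Pi f-\Pi\ell|\le|f-\ell|$, Lemma \ref{lem.av} together with
\eqref{cR} and \eqref{cSe} shows that
\[
\nu^{-1}|R(\Pi f)-R(\ell)|+w|S(\Pi f)-S(\ell)|\le o(1)
\]
at every point. Choose $\epsilon(M,T)$ so that the right side is at most
$e^{-\nu_0T}$. Recalling that $R(\Pi f)\ge0$, we get, for $t\le T$,
\begin{gather*}
R(\Pi f)\ge\max\{0,(1-2e^{-\nu_0t})\nu\}\ge\nu_0(1-2e^{-\nu_0t}),\\
|wS(\Pi f)|\le CM_0^2e^{-\frac34\nu_0t},
\end{gather*}
where $C$ is independent of $M_0$, $M$ and $T$. Lemma \ref{lem.est}(ii), applied to
\eqref{trunc}, now gives
\[
\|wf(t)\|_{L^\infty}\le C_1e^{-\frac34\nu_0t}(M_0+CM_0^2t)
\le C_2M_0^2e^{-\nu_0t/2}.\qedhere
\]
\end{proof}

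\section{Global-in-time existence in $L^\infty_{x,v}$}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm}]
Choose a Borel representative of $f_0$ on $\overline\Omega\times\R^3$ such that
$f_0\ge-\sqrt\mu$ and $|wf_0|\le M_0$ everywhere. Under \eqref{cont}, we keep the
given values on $\CD$ and set $f_0=0$ on $\gamma_0$. Put
\[
M=\max\{C_1,\ C_2,\ |w\sqrt\mu|_\infty\}\,M_0^2,
\]
choose $T=T(\delta,M_0)>0$ with $C_2M_0^2e^{-\nu_0T/2}\le\delta$, and let
$\epsilon_0=\epsilon(M,T)$. Then \eqref{standing} holds, and $\epsilon_0$ depends
only on $\delta$ and $M_0$.

\medskip
\noindent{\it Existence and decay.} Let $\|f_0\|_{L^2}\le\epsilon_0$, and let $f$
solve \eqref{trunc}. By \eqref{crude} and \eqref{sup}, $-\sqrt\mu\le f\le M/w$. Thus
$\Pi f=f$, so that $f$ solves \eqref{feq} on $[0,T]$, with
$F=\mu+\sqrt\mu f\ge0$.

The function $\sqrt\mu\,[S(f)-R(f)f]=Q(F,F)$ has zero integral in $v$. By
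\eqref{mass}, $f(T)$ therefore satisfies \eqref{data}. Moreover,
$\|wf(T)\|_{L^\infty}\le\delta$ by \eqref{sup}. Proposition \ref{prop.guo} continues
$F$ as a nonnegative solution on $[T,\infty)$, and there
\[
\|wf(t)\|_{L^\infty}\le C_0C_2M_0^2e^{-\nu_0T/2}e^{-\vartheta(t-T)}
\le C_0C_2M_0^2e^{-\vartheta_*t}.
\]
Together with \eqref{sup}, this is \eqref{decay} with $C_*=C_0C_2$.

\medskip
\noindent{\it Continuity.} Under \eqref{cont}, $f$ is continuous on
$[0,T]\times\CD$ by Proposition \ref{prop.trunc}. Since $\tb=0$ on $\gamma_-$,
\eqref{mild} shows that $F(T)$ satisfies \eqref{BC}. So \eqref{cont} holds for
$F(T)$, and Proposition \ref{prop.guo} gives continuity on $[T,\infty)\times\CD$.

\medskip
\noindent{\it Uniqueness.} Let $\tilde f$ be a solution on some interval $[0,T']$
with the same datum. Then $h=f-\tilde f$ is a mild solution of \eqref{lin} with zero
datum, $r=R(f)\ge0$ and
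\[
q=S(f)-S(\tilde f)-[R(f)-R(\tilde f)]\tilde f .
\]
Since $\nu/w\in L^2(\R^3)$, the bounds \eqref{cR} and \eqref{cSp} with $p=2$ give
$\|q(t)\|_{L^2}\le C'\|h(t)\|_{L^2}$, where $C'$ depends on the bounds for $wf$ and
$w\tilde f$ on $[0,T']$. By \eqref{energy} and Gronwall's inequality, $h=0$.
\end{proof}

\end{document}
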